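\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BR}{{\mathbb{R}}}
\newcommand{\rp}{{\BR P(2)}}
\newcommand{\cp}{{\BC P(2)}}
\newcommand{\A}{{\BR A}}
\newcommand{\CA}{{\BC A}}
\newcommand{\Bc}{{\mathcal{C}}}
\newcommand{\T}{{\mathcal{T}}}
\newcommand{\D}{{\mathcal{D}}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Characteristic spheres and real algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gilmer's congruences for nodal M-curves. Half of the curve is capped off to an embedded sphere, and the Kervaire--Milnor congruence is applied.
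\end{abstract}

\maketitle

\section{Introduction}

Consider an irreducible real plane curve of degree $2k$, with real locus $\A\subset\rp$ and complex locus $\CA\subset\cp$. Assume that every singular point is a node with two real branches, so that $\A$ is a union of immersed circles. The curve is a \emph{nodal M-curve} if the numbers of circles and of nodes add up to $1+\binom{2k-1}{2}$. In this case the circles cut the normalization of $\CA$ into two conjugate halves of genus zero. We fix one half $\CA^+$ and orient $\A$ as its boundary. This is the complex orientation \cite{R}.

A \emph{curve} is a finite family of oriented immersed circles in $\rp$ whose only multiple points are transverse double points. It is \emph{simple} if it consists of disjoint \emph{ovals}, that is, of embedded circles which bound disks. An oval has the parity of the number of other ovals which enclose it. There are $p$ even ovals and $n$ odd ones. Two ovals are \emph{linked} if one encloses the other. A linked pair is counted by $\Pi^+$ if it is the oriented boundary of the annulus between its members, and by $\Pi^-$ otherwise. A simple curve is \emph{odd} if every oval belongs to an odd number of linked pairs. It is \emph{even} if every oval belongs to an even number of linked pairs and $p+n$ is odd.

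\emph{Weak equivalence} is the equivalence relation on curves generated by ambient isotopy and four local moves:
\begin{itemize}
\item the balanced type I move, which removes two consecutive curls lying on opposite sides of an arc;
\item the safe type II move, which passes through a tangency of two oppositely directed strands;
\item the type III move, which passes through a triple point;
\item the death of an empty figure eight, that is, of one lying in a disk which misses the rest of the curve.
\end{itemize}

\begin{thm}[Gilmer {\cite[Theorem 1.1]{G4}}]\label{simple}
Let $\A$ be a nodal M-curve of degree $2k$ which is weakly equivalent to a simple curve $\Bc$.

If $k$ is even and $\Bc$ is odd, then
\[ \Pi^+(\Bc)-\Pi^-(\Bc)-p(\Bc)\equiv \frac{k^2}{2}\quad\text{or}\quad \frac{k^2}{2}-2 \pmod 8 .\]

If $k$ is odd and $\Bc$ is even, then
\[ \Pi^+(\Bc)-\Pi^-(\Bc)-n(\Bc)\equiv \frac{k^2-1}{2} \pmod 8 .\]
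\end{thm}

For nonsingular curves this amounts to a congruence of Fiedler \cite{F1}, who also treated some singular curves \cite{F2}. Gilmer's proof rests on his Arf invariants of links in rational homology spheres \cite{G2}. These depend on a class of spanning surfaces and on a quadratic refinement of the linking form. One needs to know that they are well defined, how they vary with these two choices, and that planar cobordisms preserve them. One then evaluates them for $2k$ lines, for odd curves and for even curves. Marin \cite{M} and Kharlamov and Viro \cite{KV} obtain related congruences by computing the Guillou--Marin form of a characteristic surface. Gilmer points out that his obstruction and Fiedler's can be read in that way too.

The proof below computes no link invariant and no quadratic refinement. Inside each oval we take a connected sum with $S^2\times S^2$ or with a blown-up $\cp$. After this the ovals bound disjoint disks, and $\CA^+$ closes up to an embedded sphere. For $k$ odd this sphere is characteristic. For $k$ even its union with the real projective plane is characteristic. The theorem follows on comparing a self-intersection number with a signature. Apart from textbook facts, the only result quoted in this proof is the Kervaire--Milnor congruence \cite{KM}.

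Several ingredients are borrowed. Lifting curves to links, and the substance of Proposition \ref{half}, are due to Gilmer \cite{G1,G4}; we include a proof. Rokhlin \cite{R} capped $\CA^+$ with the overlapping disks inside the ovals to obtain his complex orientation formula, and the second sum in \eqref{sums} is Viro's way of writing it \cite{V}. Correcting Euler numbers by connected sums is a standard device, used already in \cite{KM}. The connection between \cite{KM} and Arf invariants of links goes back to Robertello \cite{Rb}. The contribution of this note is the construction in sections four and five.

Gilmer deduces Theorem \ref{simple} from a more general formula for the Arf invariant of $\A$ \cite[Theorem 5.3]{G4}, which is a version of \cite[Theorem 3.3]{G3}. We do not need this formula. For completeness, the last section derives it directly from the Guillou--Marin congruence.

\section{The tangent disk bundle of the real projective plane}

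All manifolds are smooth, and corners are rounded without comment. For a closed surface $\Sigma$ in an oriented $4$-manifold, $\Sigma\cdot\Sigma\in\BZ$ denotes the normal Euler number, whether or not $\Sigma$ is orientable.

Let $Q$ be the conic $z_0^2+z_1^2+z_2^2=0$. It is a sphere with $Q\cdot Q=4$, and it has no real points. Write a tangent vector of $\rp$ as a pair $\pm(x,w)$ of orthogonal vectors in $\BR^3$ with $|x|=1$. The map $\pm(x,w)\mapsto[x+iw]$ identifies the open unit disk bundle with $\cp\setminus Q$. Let $\D$ be the tubular neighborhood $|w|\le\rho$ of $\rp$, for a small $\rho>0$, and put
\[ \T=\partial\D,\qquad W=\cp\setminus\Int\D .\]
Then $\T$ is the space of tangent directions of $\rp$, and $W$ is a tubular neighborhood of $Q$. The forward directions of a curve $C$ form an oriented link $\T(C)\subset\T$.

Multiplication by $i$ carries the tangent bundle of $\rp$ to its normal bundle. It changes the sign of Euler numbers, because $(e_1,e_2,ie_1,ie_2)$ is a negative basis of $\BC^2$. Thus $\rp\cdot\rp=-1$. In particular, $\rp$ is homologous modulo two to a complex line. Likewise, a compact region $R\subset\rp$ has normal Euler number $-\chi(R)$ relative to $i$ times a unit tangent field of $\partial R$.

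We call a compact oriented surface \emph{planar} if all its components have genus zero.

\begin{prop}\label{half}
If a nodal M-curve $\A$ of degree $2k$ is weakly equivalent to a curve $C$, then $\T(C)$ bounds a properly embedded planar surface $P\subset W$ with $P\cdot Q=2k$.
\end{prop}

\begin{proof}
Suppose first that $C=\A$, and take $P=\CA^+\cap W$. It is embedded, as the nodes are real. Conjugation divides the $4k$ intersections of $\CA$ with $Q$ equally between the halves, so $P\cdot Q=2k$. Near a real branch $\varphi(s)$, the half $\CA^+$ is parametrized by $\varphi(s+i\tau)$ with $\tau\ge0$, and there $w=\tau\varphi'(s)+O(\tau^2)$. Hence, for small $\rho$, the surface $P$ is the half with a collar removed, and $\partial P$ is $C^1$-close to $\T(\A)$. A small isotopy makes $\partial P=\T(\A)$.

Now consider the moves. During an ambient isotopy, a safe type II move or a type III move, no two strands pass through one point in the same direction. So the link changes by an isotopy.

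The other two moves take place over a convex disk $d$. There $\T=d\times S^1$, and the second coordinate is the angle $\theta$ of the direction. Suppose that, along an arc or a circle in $d$, the angle $\theta$ moves strictly monotonically through less than $2\pi$ and then returns in the same way. At each intermediate level $d\times\{\theta\}$, join the two points of the lift by a segment. These segments sweep out an embedded disk.

The usual figure eight has this property. So the lift of an empty figure eight bounds a disk which misses the rest of the link. An arc with two opposite curls can also be drawn with this property, heading successively east, north, west, south, west, north and east. So can the embedded arc which replaces it, heading east, southeast and east. The two disks show that both lifts are isotopic to the segment joining their common ends at level $\theta=0$. Thus a balanced type I move changes the link by an isotopy.

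Insert the traces of all the moves in a collar of $\partial W$. Each trace lengthens $P$ by annuli, and may also cap a boundary circle or add a separate disk. This creates no genus and no intersection with $Q$.
\end{proof}

\section{Characteristic spheres and projective planes}

Let $X$ be a closed connected oriented $4$-manifold, with signature $\sigma(X)$. A closed embedded surface in $X$ is \emph{characteristic} if its class modulo two is dual to $w_2(X)$. Joining its components by tubes changes neither this class nor the normal Euler number.

\begin{thm}[Kervaire--Milnor \cite{KM}]\label{km}
If $\Sigma\subset X$ is a characteristic sphere, then $\Sigma\cdot\Sigma\equiv\sigma(X)\pmod{16}$.
\end{thm}

The analog for projective planes is known; it is a special case of \cite{GM}, and see also \cite{L}. We reduce it to Theorem \ref{km} by a standard replacement, the inverse of the simplest rational blowdown \cite{FS}.

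\begin{prop}\label{proj}
If $\Sigma\subset X$ is a characteristic real projective plane, then $\Sigma\cdot\Sigma\equiv\sigma(X)\pm2\pmod{16}$.
\end{prop}

\begin{proof}
A connected sum of $(X,\Sigma)$ with $(\pm\cp,\text{line})$ keeps $\Sigma$ characteristic and preserves $\Sigma\cdot\Sigma-\sigma(X)$. So we may assume that $\Sigma\cdot\Sigma=-1$. A tubular neighborhood of $\Sigma$ is then a copy of $\D$. Replace it by $-W$. The resulting closed oriented manifold $Y$ has signature $\sigma(X)-1$. Now $Y\setminus Q$ deformation retracts to $X\setminus\Int\D$, on which $w_2$ vanishes. So $w_2(Y)$ is dual to $0$ or to $Q$, and either a trivial sphere or $Q$ is characteristic in $Y$. By Theorem \ref{km}, $\sigma(X)-1\equiv0$ or $-4\pmod{16}$, as required.
\end{proof}

\section{Capping off a simple curve}

Let $\Bc$ be a simple curve. For each oval $O$, let $\Delta_O$ be the closed disk which it bounds. Let $R_O\subset\Delta_O$ be the region between $O$ and the ovals immediately inside $O$. If there are $c_O$ such ovals, then $R_O$ has Euler characteristic $\chi_O=1-c_O$.

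Orient the union $\Delta$ of all the disks. Put $\ep_O=1$ if $O$ is oriented as $\partial\Delta_O$, and $\ep_O=-1$ otherwise. A linked pair $O,O'$ is counted by $\Pi^+$ exactly when $\ep_O\ep_{O'}=-1$. Let
\[ m_O=\sum_{\Delta_{O'}\supset R_O}\ep_{O'} .\]
On expanding the squares, $\sum m_O^2\chi_O$ becomes $\sum\ep_{O'}\ep_{O''}\chi(\Delta_{O'}\cap\Delta_{O''})$, taken over all ordered pairs of ovals. Also, each odd oval lies immediately inside exactly one even oval. Therefore
\begin{equation}\label{sums}
\sum_{O\text{ even}}\chi_O=p-n,\qquad \sum_O m_O^2\chi_O=p+n-2(\Pi^+-\Pi^-).
\end{equation}

Let $h\in H_2(\cp)$ be the class of a line.

\begin{prop}\label{cap}
Suppose $\Bc$ is weakly equivalent to a nodal M-curve of degree $2k$. For each oval $O$, let $X_O$ be a closed connected oriented $4$-manifold containing an oriented embedded sphere $s_O$ with $s_O\cdot s_O=\chi_O$. Then the connected sum $X$ of $\cp$ and all the $X_O$ contains a union $S$ of disjoint oriented embedded spheres, and a real projective plane $E$ disjoint from $S$, such that
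\[ [S]=kh-\sum_O m_O[s_O],\qquad [E]\equiv h+\sum_O[s_O]\pmod 2,\qquad E\cdot E=-1+\sum_O\chi_O .\]
\end{prop}

\begin{proof}
Take the surface $P$ of Proposition \ref{half}, and extend it radially through $\D$ until its boundary is $\Bc$. Let $v$ be the normal field along $\Bc$ given on each oval $O$ by $i$ times the unit tangent of $\partial\Delta_O$. Then $P$ leaves $O$ in the direction $\ep_Ov$.

Form the connected sum of the pair $(\cp,\rp)$ with each pair $(X_O,s_O)$ at an interior point of $R_O$. Use small balls which miss $P$ and $Q$, and match the orientation of $s_O$ with that of $\Delta$. This turns $\rp$ into a projective plane $E\subset X$ with the stated class and Euler number. We keep the names $R_O$, $\Delta_O$ and $\Delta$ for the corresponding parts of $E$.

The normal Euler number of $R_O$ relative to $v$ is now $-\chi_O+s_O\cdot s_O=0$. So $v$ extends to a nowhere zero normal field on all of $\Delta$. Thicken $\Delta$ slightly along this field. We get an embedded $\Delta\times[-1,1]$ which misses $Q$, meets $E$ in $\Delta\times\{0\}$, and meets $P$ in the cylinders $O\times\ep_O[0,1]$.

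Choose heights $t_O\in(0,1)$ so that $t_{O'}>t_O$ whenever $O'$ lies inside $O$. For each $O$, remove $O\times\ep_O[0,t_O)$ from $P$ and attach the disk $\Delta_O\times\{\ep_Ot_O\}$, oriented as $-\ep_O\Delta_O$. This disk misses the disks and remaining cylinders of the ovals inside $O$, since those lie further from $\Delta\times\{0\}$. So the result $S$ is an embedded closed oriented surface disjoint from $E$. Its components are spheres because $P$ is planar.

Since $S\cdot Q=2k$, the coefficient of $h$ in $[S]$ is $k$. In the summand $X_O$, the surface $S$ consists of parallel copies of the punctured sphere $s_O$. There is one copy, with sign $-\ep_{O'}$, for each $\Delta_{O'}\supset R_O$. This gives $[S]$.
\end{proof}

By \eqref{sums}, whatever summands are used,
\begin{equation}\label{square}
S\cdot S=k^2+p+n-2(\Pi^+-\Pi^-).
\end{equation}

\section{Main results}

\begin{proof}[Proof of Theorem \ref{simple}]
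Suppose the oval $O$ lies inside $a_O$ ovals and encloses $b_O$ ovals. In both cases of the theorem, $a_O+b_O\equiv k+1\pmod 2$. Since $m_O\equiv a_O+1$, we have
\[ b_O\equiv m_O+k \pmod 2 .\]
We choose the summands in Proposition \ref{cap} according to this parity.

If $b_O$ is even, let $X_O$ be $\cp$ blown up at $c_O$ points of a line, and let $s_O$ be the proper transform of that line. Then $s_O$ is characteristic in $X_O$, and $s_O\cdot s_O=\sigma(X_O)=\chi_O$.

If $b_O$ is odd, then $b_{O'}$ is even for each oval $O'$ immediately inside $O$, because $a_{O'}=a_O+1$. As $b_O$ is the sum of the numbers $1+b_{O'}$, it follows that $c_O$ is odd and $\chi_O$ is even. Let $X_O=S^2\times S^2$, and let $s_O$ be the graph of a smooth map $S^2\to S^2$ of degree $\chi_O/2$. Then $s_O\cdot s_O=\chi_O$, while $w_2(X_O)=0$ and $\sigma(X_O)=0$.

With these choices,
\[ \sigma(X)=1+\sum_{b_O\text{ even}}\chi_O ,\]
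and $w_2(X)$ is dual to
\[ h+\sum_O(b_O+1)[s_O]\equiv[S]+(k+1)[E]\pmod 2 .\]

Suppose $k$ is odd. Then $S$ is characteristic, and its components can be tubed into one sphere. The ovals with $b_O$ even are the even ovals, so $\sigma(X)=1+p-n$. By \eqref{square} and Theorem \ref{km},
\[ S\cdot S-\sigma(X)=k^2-1-2(\Pi^+-\Pi^--n)\equiv0\pmod{16}.\]

Suppose $k$ is even. Then $S\cup E$ is characteristic, and its components can be tubed into one projective plane. The ovals with $b_O$ even are the odd ovals, so $E\cdot E-\sigma(X)=-2+p-n$. By \eqref{square} and Proposition \ref{proj},
\[ S\cdot S+E\cdot E-\sigma(X)=k^2-2-2(\Pi^+-\Pi^--p)\equiv\pm2\pmod{16}.\]

Dividing by two gives the theorem in both cases.
\end{proof}

\section{Gilmer's Arf invariant}

Nothing above depends on this section. Here we follow up Gilmer's remark about the Guillou--Marin form and prove his general formula. We need neither the cobordism invariance of Arf invariants nor a comparison with $2k$ lines.

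\subsection{The statement}
Orient $\T$ as $\partial W$, and let $\lk$ be its rational linking number. Let $M,M'$ be relative $2$-cycles in $(W,\T)$ with disjoint boundaries. Closing them up with rational chains in a collar gives rational multiples of $[Q]$. Hence
\begin{equation}\label{link}
M\cdot M'=\lk(\partial M,\partial M')+\tfrac14(M\cdot Q)(M'\cdot Q).
\end{equation}
Half of the complexification of a real line meets $Q$ once, so its part in $W$ generates $H_2(W,\T)\cong\BZ$. Thus the lift of a line represents a generator $g$ of $H_1(\T)\cong\BZ/4\BZ$, and $[\partial M]=(M\cdot Q)g$. By \eqref{link}, the lifts of two lines have linking number $-\frac14$. So our orientation is that of \cite{G4}.

A \emph{quadratic refinement} on a surface is a function $q$ from its first homology modulo two to $\BZ/4\BZ$ with $q(x+y)=q(x)+q(y)+2\,x\cdot y$. If the Gauss sum $\sum_x i^{q(x)}$ is nonzero, its argument is $2\pi\beta(q)/8$, where $\beta(q)\in\BZ/8\BZ$ is the \emph{Brown invariant}.

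Let $F\subset\T$ be a compact surface with boundary $L=\T(\A)$, possibly nonorientable, and without closed components. In $F$, the link $L$ is homologous to $2c$ for some integral cycle $c$. Put $\gamma(F)=[c]\in H_1(\T)$. Put $\mu(F)=\frac12\lk(L,L')$, where $L'$ is $L$ pushed into $F$. Given an oriented closed $1$-manifold $\alpha\subset\Int F$ of class $jg$, let $\hat\alpha$ be the boundary of its tubular neighborhood in $F$, oriented parallel to $\alpha$. Set
\[ q_F(\alpha)=\lk(\alpha,\hat\alpha)+\frac{j^2}{2}\pmod 4 .\]
This is Gilmer's form for the refinement $r_{-1/8}(jg)=-j^2/8$ of the linking form. He calls $(\A,\gamma(F),r_{-1/8})$ \emph{proper} if $q_F$ vanishes on each component of $L$, and he then defines its Arf invariant to be $\beta(q_F)-\mu(F)\in\BQ/8\BZ$. So \cite[Theorem 5.3]{G4} reads as follows.

\begin{thm}[Gilmer]\label{arf}
Let $\A$ be a nodal M-curve of degree $2k$. If $\gamma(F)=kg$ and $q_F$ vanishes on each component of $L$, then $\beta(q_F)-\mu(F)\equiv k^2/2\pmod 8$.
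\end{thm}

\subsection{The proof}
Let $\Sigma\subset\cp$ be a characteristic surface. A \emph{membrane} for a closed $1$-manifold $\alpha\subset\Sigma$ is an oriented embedded surface $M$ with boundary $\alpha$, normal to $\Sigma$ along $\alpha$ and transverse to it elsewhere. Let $\ind M$ be the obstruction to extending the normal line field of $\alpha$ in $\Sigma$ to a normal line field on $M$. We count it in half turns, so that for an orientable line field it is twice the relative Euler number. The theorem of Guillou and Marin \cite{GM} (see also \cite[\S\S2.2, 5.1]{KV}) says that
\[ q_\Sigma(\alpha)=\ind M+2\,\#(\Int M\cap\Sigma)\pmod 4 \]
defines a quadratic refinement on $\Sigma$, and that
\begin{equation}\label{gm}
1-\Sigma\cdot\Sigma\equiv2\beta(q_\Sigma)\pmod{16}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{arf}]
Take $P$ from Proposition \ref{half} with $C=\A$. The closed surface $G=P\cup F$ misses $\rp$, so it is null-homologous modulo two. Thus $\Sigma=G\sqcup\rp$ is characteristic. Push $F$ into $W$, and push $P$ to a surface $P'$ with boundary $L'$. By \eqref{link},
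\[ G\cdot G=P\cdot P'=2\mu(F)+k^2 .\]

Let $M\subset W$ be a properly embedded oriented surface in general position, and put $j=M\cdot Q$. We claim that
\begin{equation}\label{parity}
M\cdot P\equiv\#(\partial M\cap F)\pmod 2 .
\end{equation}
By \eqref{link}, the left side is $\lk(\partial M,L)+jk/2$. The cycle $L-2c$ bounds an integral chain in $F$ which reduces modulo two to $F$. So the right side is congruent to $\lk(\partial M,L)-2\lk(\partial M,c)$. Since $[c]=kg$, we have $\lk(\partial M,c)\equiv-jk/4\pmod 1$, and the claim follows.

A generic real line has half of its complexification as a membrane. The two halves have the same index, by conjugation, and these indices add up to twice the self-intersection of a line. So each is $1$. By \eqref{parity}, the membrane meets $G$ an even number of times. Thus $q_\Sigma$ is $1$ on the line, and $\rp$ contributes $1$ to $\beta(q_\Sigma)$.

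For $\alpha\subset\Int F$ we may choose a membrane $M\subset W$, as $H_1(W)=0$. Put $j=M\cdot Q$. The index of $M$ is its intersection number with a twofold push-off bounded by $\hat\alpha$. By \eqref{link}, this is $\lk(\alpha,\hat\alpha)+j^2/2$. Since $\T$ is orientable, a generic perturbation of $\alpha$ in $\T$ meets $F$ in $\alpha\cdot\alpha$ points modulo two. So $M\cdot P\equiv\alpha\cdot\alpha$ by \eqref{parity}, and
\[ q_F(\alpha)=q_\Sigma(\alpha)+2\,\alpha\cdot\alpha=-q_\Sigma(\alpha).\]

In particular, $q_\Sigma$ vanishes on the subspace $U\subset H_1(G;\BZ/2\BZ)$ spanned by the components of $L$. A coset $x+U$ therefore contributes $i^{q_\Sigma(x)}\sum_{u\in U}(-1)^{x\cdot u}$ to the Gauss sum of $G$. This is zero unless $x\in U^\perp$. The classes in $U^\perp$ are those with a representative missing $L$. As $P$ is planar, they form the image of $H_1(F;\BZ/2\BZ)$. Hence the Gauss sum of $G$ is a positive multiple of that of $-q_F$, and $\beta(q_\Sigma)=1-\beta(q_F)$. Now \eqref{gm} becomes
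\[ 2-2\mu(F)-k^2\equiv2-2\beta(q_F)\pmod{16},\]
which is the assertion.
\end{proof}

\begin{thebibliography}{GM}

\bibitem[F1]{F1} T. Fiedler, \emph{New congruences in the topology of real plane algebraic curves}, Dokl. Akad. Nauk SSSR \textbf{270} (1983), 56--58.

\bibitem[F2]{F2} T. Fiedler, \emph{New congruences in the topology of singular real plane algebraic curves}, Dokl. Akad. Nauk SSSR \textbf{286} (1986), 1075--1079.

\bibitem[FS]{FS} R. Fintushel and R. Stern, \emph{Rational blowdowns of smooth $4$-manifolds}, J. Differential Geom. \textbf{46} (1997), 181--235.

\bibitem[G1]{G1} P. M. Gilmer, \emph{Real algebraic curves and link cobordism}, Pacific J. Math. \textbf{153} (1992), 31--69.

\bibitem[G2]{G2} P. M. Gilmer, \emph{Link cobordism in rational homology $3$-spheres}, J. Knot Theory Ramifications \textbf{2} (1993), 285--320.

\bibitem[G3]{G3} P. M. Gilmer, \emph{Floppy curves with applications to real algebraic curves}, arXiv:alg-geom/9604016.

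\bibitem[G4]{G4} P. M. Gilmer, \emph{Arf invariants of real algebraic curves}, Pacific J. Math. \textbf{230} (2007), no.~2. Theorem numbers refer to arXiv:math/0510125.

\bibitem[GM]{GM} L. Guillou and A. Marin, \emph{Une extension d'un th\'eor\`eme de Rohlin sur la signature}, \`A la recherche de la topologie perdue, Progr. Math. \textbf{62}, Birkh\"auser, 1986, 97--118.

\bibitem[KM]{KM} M. Kervaire and J. Milnor, \emph{On $2$-spheres in $4$-manifolds}, Proc. Nat. Acad. Sci. U.S.A. \textbf{47} (1961), 1651--1657.

\bibitem[KV]{KV} V. M. Kharlamov and O. Ya. Viro, \emph{Extensions of the Gudkov--Rohlin congruence}, Lecture Notes in Math. \textbf{1346}, Springer, 1988, 357--406.

\bibitem[L]{L} T. Lawson, \emph{Normal bundles for an embedded $\BR P^2$ in a positive definite $4$-manifold}, J. Differential Geom. \textbf{22} (1985), 215--231.

\bibitem[M]{M} A. Marin, \emph{Quelques remarques sur les courbes alg\'ebriques planes r\'eelles}, Publ. Math. Univ. Paris VII \textbf{9} (1980), 51--68.

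\bibitem[Rb]{Rb} R. Robertello, \emph{An invariant of knot cobordism}, Comm. Pure Appl. Math. \textbf{18} (1965), 543--555.

\bibitem[R]{R} V. A. Rokhlin, \emph{Complex orientations of real algebraic curves}, Funct. Anal. Appl. \textbf{8} (1974), 331--334.

\bibitem[V]{V} O. Ya. Viro, \emph{Some integral calculus based on Euler characteristic}, Lecture Notes in Math. \textbf{1346}, Springer, 1988, 127--138.

\end{thebibliography}

\end{document}
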